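# Moduli spaces of Einstein-Hermitian generalized connections over arbitrary generalized Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto proved that, over a compact generalized Kähler manifold of symplectic type, the smooth part of the moduli space of Einstein-Hermitian generalized connections is Kähler. We remove the restrictions to symplectic type and to the smooth part. Over every compact generalized Kähler manifold, the irreducible solutions form a complex space with a natural pluriclosed metric. The gauge group has a moment map exactly when the volume form is invariant under the Poisson structure of the second generalized complex structure. In that case, which includes symplectic type, the entire moduli space is a Kähler space, including its singular and reducible points.

## 1. Introduction

The mean curvature of a Hermitian connection over a compact Kähler manifold is a moment map. This gives the Kähler metrics of Atiyah–Bott [AB] and Kobayashi [Ko] on moduli spaces of Einstein-Hermitian connections. For a Gauduchon metric, Lübke and Teleman [LT] obtained a pluriclosed metric on the irreducible locus. Over Kähler manifolds, Buchdahl and Schumacher [BS] extended the complex structure and the Kähler potentials to the reducible points.

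Goto [Go1] carried the moment map picture over to generalized Kähler manifolds $(M,\mathcal J,\mathcal J')$ of symplectic type, where $\mathcal J'$ is given by a closed pure spinor $\psi=e^{b+i\omega}$. His main theorem [Go1, Theorem 6.8] says that the moduli space is a Kähler quotient and that its smooth part is Kähler. His curvature is built from $\psi$, and he leaves its definition in general open. In [Go2] he proved a Kobayashi–Hitchin correspondence in this setting and noted that other closed pure spinors can be used. Hu, Moraru and Seyyedali [HMS] proved a correspondence for an equation proposed by Hitchin [Hi], assuming that the metric is Gauduchon for both underlying complex structures.

We define the mean curvature without a spinor. Let $Q$ be the real Poisson structure of $\mathcal J'$. A volume form $\nu$ determines a modular vector field $X_\nu$, which vanishes exactly when $\nu$ is invariant under all Hamiltonian flows. If such a $\nu$ exists, $Q$ is called *unimodular*. A *lift* is a pair $(\nu,w)$, where $w$ is a real section of $TM\oplus T^*M$ with vector part $X_\nu$. For a generalized Hermitian connection $D=D'+D''$ on a Hermitian vector bundle $(E,h)$ we put
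$$\mathcal K=(D')^*D'-(D'')^*D''-iD_w .$$
This is a Hermitian endomorphism of $E$. Goto's equation corresponds to the lift $(\omega^n,0)$. Hitchin's equation corresponds to a canonical lift which exists on every generalized Kähler manifold.

Let $\mathcal M$ be the space of unitary gauge classes of solutions of
$$(D'')^2=0,\qquad \mathcal K=\lambda\,\mathrm{id}_E\quad\text{for some }\lambda\in\mathbb R,$$
and let $\mathcal M^*$ be its irreducible part. Our main theorems are the following.

**Theorem 6.1.** *Let $(M,\mathcal J,\mathcal J')$ be any compact connected generalized Kähler manifold, possibly twisted, with any lift. Then $\mathcal M^*$ is a Hausdorff reduced complex space. It carries a natural $L^2$ Hermitian metric $\Omega$, and $\partial\bar\partial\Omega=0$.*

**Theorem 6.2.** *Suppose that $Q$ is unimodular, and use the lift $(\nu,0)$ with $\nu$ invariant. Then all of $\mathcal M$ is a Hausdorff reduced complex space containing $\mathcal M^*$ as an open subspace, and $\Omega$ extends to a Kähler structure on $\mathcal M$.*

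A Kähler structure on a complex space means a system of continuous strictly plurisubharmonic local potentials whose differences are locally real parts of holomorphic functions. By Varouchas [Va], $\mathcal M$ then also admits a Kähler metric with smooth potentials.

Theorem 6.2 contains Goto's theorem and strengthens it already for symplectic type. Unimodularity is the exact condition for his moment map construction (Proposition 4.1). Without it, his statement can fail: on a Hopf surface, fixing $\lambda$ gives a moduli space of odd real dimension (Proposition 7.1). We do not prove a Kobayashi–Hitchin correspondence, and we do not decide when $\Omega$ is closed if $Q$ is not unimodular.

Several ideas come from the classical theory. The normalization of $\nu$ is Gauduchon's argument [Ga], and Theorem 6.1 is modelled on [LT]. The potential is a version of Donaldson's functional [Do]. The local models follow the strategy of [BS] and [DN], together with finite-dimensional Kähler reduction [AL, HHL, HS].

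Section 2 fixes notation. Section 3 introduces the mean curvature. Section 4 treats the moment map, the $L^2$ form and its potential. Section 5 constructs the local models, and Section 6 glues them. Section 7 discusses the Hopf surface.

## 2. Generalized Kähler structures and unimodularity

Let $M$ be a compact connected manifold of dimension $2n$. The bundle $\mathbb T=TM\oplus T^*M$ carries the projection $\rho$ to $TM$, the pairing $\langle v+\xi,v'+\xi'\rangle=\frac12(\xi(v')+\xi'(v))$, and the Courant bracket, possibly twisted by a closed 3-form $H$. For $u\in\mathbb T^{\mathbb C}$ we write $uf=\rho(u)f$. Given a volume form $\nu$, we write $\operatorname{div}u$ for the divergence of $\rho(u)$.

A generalized Kähler structure is a commuting pair $(\mathcal J,\mathcal J')$ of generalized complex structures such that $\langle\hat G\,\cdot,\cdot\rangle$ is positive definite, where $\hat G=-\mathcal J\mathcal J'$; see [Gu]. The $-i$-eigenbundle $L$ of $\mathcal J$ is a Lie algebroid with Hermitian metric $\langle\hat Ge,\bar e'\rangle$. We denote a local unitary frame of $L$ by $e_1,\dots,e_{2n}$.

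Since $L$ is maximal isotropic and $L\cap\bar L=0$, a nonzero real covector has nonzero restriction to $L$. Hence all Laplacians and complexes below are elliptic.

The Poisson structure of $\mathcal J'$ is $Q(df,dg)=(\mathcal J'df)g$. The $L$-component of $\hat G\,df$ is $\frac12\sum(\bar e_jf)e_j$, and $\mathcal J\hat G=\mathcal J'$. Therefore
$$\sum_j\big((\bar e_jf)e_j-(e_jf)\bar e_j\big)=2i\,\mathcal J'df. \tag{2.1}$$

**Definition 2.1.** A volume form $\nu$ is *invariant* if $\int_MQ(df,dg)\,\nu=0$ for all $f,g$, that is, if Hamiltonian vector fields preserve it. If such a $\nu$ exists, $Q$ is *unimodular* [We].

**Example 2.2.** Suppose that $\mathcal J'$ is defined by a global $d_H$-closed pure spinor $\psi$. Then $(\mathcal J'df)\cdot\psi=\pm i\,df\wedge\psi$ is $d_H$-closed. So the flow of $\mathcal J'df$ preserves $\psi$, and the Mukai volume form of $\psi$ is invariant. For symplectic type this is a multiple of $\omega^n$.

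The converse fails. For the pair $(\mathcal J_\omega,\mathcal J_J)$ on a Kähler manifold we have $Q=0$, even when the canonical bundle is nontrivial.

**Remark 2.3.** Our proofs of the main theorems never use the integrability of $\mathcal J'$. They apply to any compact connected generalized complex manifold with a compatible generalized metric.

## 3. Einstein-Hermitian generalized connections

### 3.1. The mean curvature

Let $E$ have rank $r$. A *semi-connection* is an operator $D'':\Gamma(E)\to\Gamma(L^*\otimes E)$ with $D''_e(fs)=(ef)s+fD''_es$. Semi-connections form an affine space $\mathcal A$ over $\Gamma(L^*\otimes\operatorname{End}E)$. We call $D''$ *flat* if $(D'')^2=0$; flat semi-connections are the generalized holomorphic structures.

Given a metric $h$, define $D'$ by
$$\bar e\,h(s,s')=h(D'_{\bar e}s,s')+h(s,D''_es'),\qquad e\in L .$$
Then $D=D'+D''$ is a generalized Hermitian connection, and each such connection arises from a unique $D''$. We write $D_u$ for its derivative along $u\in\mathbb T^{\mathbb C}$.

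Fix a volume form $\nu$, and let $(\,,)$ be the $L^2$ product. For $b\in\Gamma(L^*\otimes E)$ we have $(D'')^*b=-\sum(D_{\bar e_j}+\operatorname{div}\bar e_j)\,b(e_j)$, and similarly for $D'$. So $\Delta'=(D')^*D'$ and $\Delta''=(D'')^*D''$ satisfy
$$\Delta'-\Delta''=\sum_j\Big([D_{\bar e_j},D_{e_j}]+(\operatorname{div}\bar e_j)D_{e_j}-(\operatorname{div}e_j)D_{\bar e_j}\Big). \tag{3.1}$$
On functions this operator is $iX_\nu$ for a real vector field $X_\nu$. On any bundle, its commutator with a function $f$ is $iX_\nu f$. By (2.1),
$$\int g\,X_\nu f\ \nu=2\int Q(df,dg)\,\nu .$$
Thus $\operatorname{div}X_\nu=0$, and $X_\nu=0$ exactly when $\nu$ is invariant. Up to normalization, $X_\nu$ is the modular vector field of [We].

**Definition 3.1.** A *lift* is a pair $(\nu,w)$ with $w\in\Gamma(\mathbb T)$ real and $\rho(w)=X_\nu$. We write $w=x+\bar x$ with $x\in\Gamma(L)$. The *mean curvature* is
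$$\mathcal K=\mathcal K(D'',h)=\Delta'-\Delta''-iD_w .$$
We call $D$, or the metric $h$, *Einstein-Hermitian* if $\mathcal K=\lambda\,\mathrm{id}$ for a real constant $\lambda$.

The operator $\mathcal K$ commutes with functions and is formally self-adjoint, so it is a Hermitian endomorphism. By (3.1), the mean curvature of $\operatorname{Hom}(E_1,E_2)$ is $s\mapsto\mathcal K_2s-s\mathcal K_1$.

**Example 3.2 (Hitchin's equation).** Let $C_\pm$ be the eigenbundles of $\hat G$, and let $(g,I_\pm)$ be the associated bihermitian structure. Since $\rho:C_\pm\to TM$ is an isomorphism, $D$ restricts to two ordinary unitary connections, with curvatures $F_\pm$. Choose each $e_j$ in $C_+^{\mathbb C}$ or $C_-^{\mathbb C}$, and let $w_j$ be the lift of $[\rho\bar e_j,\rho e_j]$ to the same summand. Then
$$i\Lambda_+F_++i\Lambda_-F_-=\sum_j\big([D_{\bar e_j},D_{e_j}]-D_{w_j}\big).$$
By (3.1), this is $\mathcal K$ for the lift given by $iw=\sum_j\big(w_j+(\operatorname{div}\bar e_j)e_j-(\operatorname{div}e_j)\bar e_j\big)$. Hence Theorem 6.1 applies to Hitchin's equation, with no Gauduchon hypothesis.

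### 3.2. Normalization and a vanishing theorem

Put $P=\Delta''+iD_x$, and let $v=\frac i2(x-\bar x)$, which is real. Definition 3.1 gives
$$P=\tfrac12(\Delta'+\Delta'')+D_v-\tfrac12\mathcal K. \tag{3.2}$$
By (2.1) and (3.1), replacing $(\nu,w)$ by $(e^f\nu,\ w+2\mathcal J'df)$ changes neither $\mathcal K$ nor $P$. We call such lifts equivalent.

**Lemma 3.3.** *Every lift is equivalent to one with $\operatorname{div}x=0$. The volume form of this lift is unique up to a constant factor.*

*Proof.* On functions, $P$ is a real elliptic operator without zero-order term, by (3.2). Its kernel consists of the constants and its index is zero. So $\ker P^*$ is spanned by one real function.

By the maximum principle, the image of $P$ contains no nonzero nonnegative function. Hence this generator does not change sign. By Hopf's maximum principle it has no zeros, so we may write it as $e^f$.

For the lift with volume form $e^f\nu$, the condition $\int(P\phi)e^f\nu=0$ for all $\phi$ says exactly that $\operatorname{div}x=0$. ∎

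From now on we assume $\operatorname{div}x=0$. This is automatic if $w=0$. Then $D_v$ is skew-adjoint, and (3.2) gives
$$2\operatorname{Re}(Ps,s)=\|D's\|^2+\|D''s\|^2-(\mathcal Ks,s). \tag{3.3}$$

**Proposition 3.4.**

1. *Let $E_1,E_2$ carry Einstein-Hermitian connections with constants $\lambda_1\ge\lambda_2$. If $s:E_1\to E_2$ is nonzero and $D''s=0$, then $\lambda_1=\lambda_2$ and $Ds=0$.*
2. *Let $D$ be Einstein-Hermitian. Then $\mathfrak g=\{\xi\in\Gamma(\operatorname{End}E):D''\xi=0\}$ is the $*$-algebra of parallel endomorphisms. On $\operatorname{End}E$, the operator $P$ commutes with $*$, and $\ker P=\ker P^*=\mathfrak g$.*

*Proof.* For (1), apply (3.3) to $\operatorname{Hom}(E_1,E_2)$. For (2), the mean curvature of $\operatorname{End}E$ vanishes, so (3.2) and (3.3) apply to both $P$ and $P^*=\frac12(\Delta'+\Delta'')-D_v$. ∎

We call $D$ *irreducible* if $\mathfrak g=\mathbb C$. Every Einstein-Hermitian connection is a parallel orthogonal sum of irreducible ones.

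By (1) and polar decomposition, Einstein-Hermitian connections with isomorphic semi-connections are unitarily equivalent. So the points of $\mathcal M$ are the isomorphism classes $[D'']$ of flat semi-connections admitting an Einstein-Hermitian metric. We give $\mathcal M$ the quotient of the $C^\infty$ topology on connections on $(E,h)$.

## 4. The moment map and the $L^2$ form

Flatness is not assumed in this section. This will allow us to work on smooth ambient spaces of the singular moduli space.

### 4.1. Variation of the mean curvature

A *family* over an open set $S\subset\mathbb C^m$ consists of semi-connections $D''_t=D''_0+a(t)$, holomorphic in $t$, and metrics $h_t=h(k_t\cdot,\cdot)$, smooth in $t$. We abbreviate $h_t=hk_t$. Adjoints and $L^2$ products refer to $h_t$. Put
$$\theta_\alpha=k^{-1}\partial_\alpha k,\qquad\nabla_\alpha=\partial_\alpha+\theta_\alpha,\qquad\nabla_{\bar\alpha}=\partial_{\bar\alpha},$$
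$$b_\alpha=[\nabla_\alpha,D'']=\partial_\alpha a-D''\theta_\alpha,\qquad R_{\alpha\bar\beta}=[\nabla_\alpha,\nabla_{\bar\beta}]=-\partial_{\bar\beta}\theta_\alpha .$$
Holomorphy and compatibility with $h_t$ give, for $e\in\Gamma(L)$,
$$[\nabla_{\bar\alpha},D_e]=[\nabla_\alpha,D_{\bar e}]=[\nabla_\alpha,\nabla_\gamma]=0,\qquad[\nabla_{\bar\alpha},D_{\bar e}]=-b_\alpha(e)^*,\qquad R_{\alpha\bar\beta}^*=R_{\beta\bar\alpha}. \tag{4.1}$$
By the Jacobi identity,
$$\nabla_\gamma b_\alpha=\nabla_\alpha b_\gamma,\quad\nabla_{\bar\beta}b_\alpha=D''R_{\alpha\bar\beta},\quad\nabla_\gamma R_{\alpha\bar\beta}=\nabla_\alpha R_{\gamma\bar\beta},\quad\nabla_{\bar\delta}R_{\alpha\bar\beta}=\nabla_{\bar\beta}R_{\alpha\bar\delta}. \tag{4.2}$$
Commuting $\nabla_\alpha$ with (3.1) and with $iD_w$ gives
$$\nabla_\alpha\mathcal K=-(D'')^*b_\alpha-i\,b_\alpha(x). \tag{4.3}$$
In particular, for a variation $\dot h=h\sigma$ of the metric alone, and for a variation $\dot a$ of $D''$ alone, we have respectively
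$$\dot{\mathcal K}=P\sigma+[\mathcal K,\sigma],\qquad\dot{\mathcal K}=-q-q^*\quad\text{with }q=(D'')^*\dot a+i\dot a(x). \tag{4.4}$$
Consequently the number
$$\lambda(D'')=\Big(r\int\nu\Big)^{-1}\int\operatorname{tr}\mathcal K\,\nu$$
is independent of $h$. If $w=0$, it is also independent of $D''$. We put $\mathcal K^0=\mathcal K-\lambda(D'')\,\mathrm{id}$.

**Proposition 4.1.** *Give $\mathcal A$ the Kähler form $2\operatorname{Im}(\,,)$ defined by $h$ and a volume form $\nu$. The unitary gauge group has an equivariant moment map if and only if $\nu$ is invariant. In that case, for the lift $(\nu,0)$, a moment map is $\mu_\xi=\int\operatorname{tr}(-i\xi\mathcal K)\,\nu$.*

*Proof.* A skew-Hermitian $\xi$ generates the vector field $-D''\xi$. If $w=0$, then (4.4) gives $d\mu_\xi(\dot a)=2\operatorname{Im}(-D''\xi,\dot a)$.

Conversely, an equivariant moment map forces $\operatorname{Im}(D''\xi,D''\eta)=0$ whenever $[\xi,\eta]=0$. For $\xi=if\,\mathrm{id}$ and $\eta=ig\,\mathrm{id}$, this quantity is $-r\int Q(df,dg)\,\nu$ by (2.1). ∎

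**Remark 4.2.** For symplectic type, take $\nu$ proportional to $\omega^n$. Goto's mean curvature is a moment map for a constant multiple of the same form [Go1, Section 6]. So it differs from a nonzero constant multiple of $\mathcal K$ by a term independent of $D$. Both expressions are local and vanish wherever $D$ is trivial in a unitary frame. Hence this term is zero, and our $\mathcal M$ is Goto's moduli space.

### 4.2. The $L^2$ form

To a family we associate the real $(1,1)$-form $\Omega=i\sum\Omega_{\alpha\bar\beta}\,dt^\alpha\wedge d\bar t^\beta$, where
$$\Omega_{\alpha\bar\beta}=(b_\alpha,b_\beta)-\int\operatorname{tr}(R_{\alpha\bar\beta}\mathcal K^0)\,\nu .$$
It is compatible with holomorphic base change. It is unchanged by holomorphic families of gauge transformations acting on both $D''_t$ and $h_t$. It is also unchanged when $h_t$ is multiplied by a positive function of $t$. If every $h_t$ is Einstein-Hermitian, then $\Omega_{\alpha\bar\beta}=(b_\alpha,b_\beta)$.

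**Proposition 4.3.** *For every family, $\partial\bar\partial\Omega=0$.*

*Proof.* Rescale $h_t$ so that $\int\log\det k_t\ \nu=0$. Then $\int\operatorname{tr}R_{\alpha\bar\beta}\,\nu=0$, so we may replace $\mathcal K^0$ by $\mathcal K$ in the definition of $\Omega$.

By (4.1) and (4.2), modulo terms symmetric in $\alpha,\gamma$,
$$\partial_\gamma\Omega_{\alpha\bar\beta}\equiv\int\operatorname{tr}\big(R_{\gamma\bar\beta}\,(D'')^*b_\alpha-R_{\alpha\bar\beta}\nabla_\gamma\mathcal K\big)\,\nu .$$
Antisymmetrizing and using (4.3), we obtain
$$T_{\gamma\alpha\bar\beta}:=\partial_\gamma\Omega_{\alpha\bar\beta}-\partial_\alpha\Omega_{\gamma\bar\beta}=-i\int\operatorname{tr}\big(R_{\gamma\bar\beta}\,b_\alpha(x)-R_{\alpha\bar\beta}\,b_\gamma(x)\big)\,\nu .$$
Now apply $\partial_{\bar\delta}$ and antisymmetrize in $\beta,\delta$. By (4.2), the terms $\nabla_{\bar\delta}R$ cancel, and $\nabla_{\bar\delta}b_\alpha(x)=D_xR_{\alpha\bar\delta}$. The four remaining terms combine to
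$$\partial_{\bar\delta}T_{\gamma\alpha\bar\beta}-\partial_{\bar\beta}T_{\gamma\alpha\bar\delta}=-i\int x\Big(\operatorname{tr}\big(R_{\gamma\bar\beta}R_{\alpha\bar\delta}-R_{\alpha\bar\beta}R_{\gamma\bar\delta}\big)\Big)\,\nu .$$
This vanishes because $\operatorname{div}x=0$. ∎

### 4.3. The potential

Assume $w=0$, and fix an Einstein-Hermitian connection $D_0$ on $(E,h)$. Let $G$ be the group of its parallel automorphisms.

**Proposition 4.4.** *There is a smooth real function $\Phi(D'',h')$ of semi-connections and metrics with the following properties.*

1. *$\Phi(D_0''+a,h)=\|a\|^2$, and the derivative of $\Phi$ along $\dot h'=h'\sigma$ is $\int\operatorname{tr}(\sigma\mathcal K^0)\,\nu$.*
2. *For every family, $i\partial\bar\partial\,\Phi(D''_t,h_t)=\Omega$.*
3. *$\Phi$ is invariant under the simultaneous action of $G$ on $D''$ and $h'$.*
4. *For fixed $D''$, it takes the same value at all Einstein-Hermitian metrics.*

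*Proof.* Put $c=D'-D_0'$, where $D'$ is determined by $(D'',h')$. Consider the real 1-form
$$\Theta(\dot a,\sigma)=\int\operatorname{tr}(\sigma\mathcal K^0)\,\nu-2\operatorname{Re}\int\sum_j\operatorname{tr}\big(\dot a(e_j)\,c(\bar e_j)\big)\,\nu .$$
The variation of $c(\bar e)$ is $D_{\bar e}\sigma-\dot a(e)^*$. We check that $\Theta$ is closed, using (4.4).

- For two variations of $D''$, the derivative is $2\operatorname{Re}(\dot a_1,\dot a_2)$, which is symmetric.
- Both mixed derivatives equal $-2\operatorname{Re}(\dot a,D''\sigma)$.
- For two affine variations of the metric, we have $\partial_1\sigma_2=-\sigma_1\sigma_2$. The derivative is then $(D''\sigma_1,D''\sigma_2)-\int\operatorname{tr}(\sigma_2\sigma_1\mathcal K^0)\,\nu$. This number is real, and its real part is symmetric.

The domain is convex, so $\Theta=d\Phi$ with $\Phi(D''_0,h)=0$. When $h'=h$ we have $c(\bar e)=-a(e)^*$, and (1) follows.

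For a family,
$$\partial_\alpha\Phi=\int\operatorname{tr}(\theta_\alpha\mathcal K^0)\,\nu-\int\sum_j\operatorname{tr}\big(\partial_\alpha a(e_j)\,c(\bar e_j)\big)\,\nu .$$
By (4.1) and (4.3), $\partial_{\bar\beta}\mathcal K^0=-((D'')^*b_\beta)^*$ and $\partial_{\bar\beta}c(\bar e)=-b_\beta(e)^*$. Hence
$$\partial_{\bar\beta}\partial_\alpha\Phi=-\int\operatorname{tr}(R_{\alpha\bar\beta}\mathcal K^0)\,\nu-(D''\theta_\alpha,b_\beta)+(\partial_\alpha a,b_\beta)=\Omega_{\alpha\bar\beta}.$$
This is (2).

By Proposition 3.4, two Einstein-Hermitian metrics for $D''$ have the form $h'$ and $h'e^\xi$ with $\xi$ parallel. Along the path $h'e^{t\xi}$ we have $\mathcal K^0=0$, which gives (4).

Finally, $g\in G$ commutes with $D_0'$ and $D_0''$, so it preserves $\Theta$. It therefore changes $\Phi$ by the constant $\Phi(D_0'',g_*h)$, which is zero by (4). This gives (3). ∎

## 5. The deformation complex and local models

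### 5.1. Finite-dimensional quotients

Let a compact group $U$ act unitarily on a Hermitian vector space $V$, and let $G=U^{\mathbb C}$. Let $p:V\to V/\!/G\subset\mathbb C^N$ be the quotient map, given by homogeneous invariants of positive degree. We use the following known facts.

**(G1)** [Sc] Each fibre of $p$ contains exactly one closed orbit. For any $z$ in the fibre, $e^{t\xi}z$ converges to a point of that orbit as $t\to+\infty$, for some $\xi\in i\operatorname{Lie}U$. The minimum of $|z|$ on $p^{-1}(y)$ is attained on the closed orbit and is continuous in $y$.

**(G2)** [Lu] Let $Gz_1$ be closed. Its stabilizer $G_1$ is reductive. Let $V_1$ be a $G_1$-invariant complement to the tangent space of the orbit. Then $z\mapsto z_1+z$ induces a map $V_1/\!/G_1\to V/\!/G$ which is biholomorphic near the origin, and closed orbits correspond there. Moreover, $V/\!/G$ has a finite algebraic stratification, and $p$ is locally trivial over each stratum.

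**(G3)** [Sn] A $U$-invariant holomorphic germ at $0$ descends to $V/\!/G$. If $W\subset V/\!/G$ is open and Stein, the image of a closed $G$-invariant analytic subset of $p^{-1}(W)$ is analytic in $W$.

**(G4)** [Lo] If $F(t,g)\ge0$ is plurisubharmonic on the product of a disc with $G$ and is left $U$-invariant, then $\inf_gF(t,g)$ is subharmonic.

The next lemma is also known [AL, HHL]. We include its proof in the form we need.

**Lemma 5.1.** *Let $\varphi$ be a smooth $U$-invariant strictly plurisubharmonic function on $V$ with $C^{-1}|z|^2\le\varphi\le C|z|^2$. Let $\mathcal N_\varphi$ be the set of points where $\varphi$ is critical along the $G$-orbit. Then:*

- *the points of $\mathcal N_\varphi$ have closed orbits and minimize $\varphi$ on their fibres;*
- *the map $\mathcal N_\varphi/U\to V/\!/G$ is a homeomorphism;*
- *the function $u(y)=\min_{p^{-1}(y)}\varphi$ is continuous and plurisubharmonic.*

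*Proof.* For $\xi\in i\operatorname{Lie}U$, the function $t\mapsto\varphi(e^{t\xi}z)$ is strictly convex unless $\xi z=0$. So an orbit contains at most one critical $U$-orbit. If $z$ is critical and $\xi z\ne0$, this function is unbounded as $t\to+\infty$. By (G1), critical points therefore have closed orbits.

The minimum on a fibre exists and is a critical point. Thus $\mathcal N_\varphi/U\to V/\!/G$ is a continuous bijection. It is proper by (G1) and the bounds on $\varphi$, so it is a homeomorphism. In particular $u$ is continuous.

By [FN], plurisubharmonicity can be tested on holomorphic discs $\ell$. Away from a discrete set, $\ell$ lies in one stratum and has local holomorphic lifts $\tilde\ell$ to $V$. There $u(\ell(t))=\inf_g\varphi(g\tilde\ell(t))$ is subharmonic by (G4). The discrete set is removable because $u$ is continuous. ∎

**Lemma 5.2.** *Let $\tilde Z$ be a closed $G$-invariant analytic subset of $p^{-1}(W)$, with $W$ as in (G3), and let $z_1\in\tilde Z$ have closed orbit. Let $F$ be holomorphic near $z_1$ in $V$. Suppose that a function $f$ on $p(\tilde Z)$ satisfies $f(p(z))=F(z)$ for all $z\in\tilde Z$ near $z_1$ with closed orbit. Then $f$ is holomorphic near $p(z_1)$.*

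*If instead $f(p(z))=\operatorname{Re}F(z)$ at these points, then $f$ is locally the real part of a holomorphic function.*

*Proof.* Restrict $F$ to the slice $z_1+V_1$ and average over a maximal compact subgroup of $G_1$. The assumed identity persists. By (G2) and (G3), the average descends to a holomorphic germ at $p(z_1)$.

By (G1) and (G2), every nearby point of $p(\tilde Z)$ is the image of a point of the slice which is close to $z_1$ and has closed orbit. That point belongs to $\tilde Z$, because $\tilde Z$ is closed and invariant. So the germ, or its real part, agrees with $f$. ∎

### 5.2. The Kuranishi slice

Let $D_0$ represent a point of $\mathcal M$, and let $\mathfrak g$ be its algebra of parallel endomorphisms. Let $G$ and $U$ be the groups of invertible and of unitary elements of $\mathfrak g$, so that $G=U^{\mathbb C}$.

The operator $d_0=D_0''$ makes $\Gamma(\wedge^\bullet L^*\otimes\operatorname{End}E)$ an elliptic complex. Let $\mathbb G$ be its Green operator, $\Pi$ its harmonic projection, and $V$ the space of harmonic elements of degree one. The group $G$ acts by conjugation and commutes with $d_0$, $d_0^*$, $\mathbb G$ and $\Pi$.

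We apply the implicit function theorem in Sobolev spaces of high order. By elliptic regularity, the solutions are smooth and depend smoothly on finite-dimensional parameters. Kuranishi's construction, as in [Ko, Chapter VII], uses only ellipticity and gives the following.

**(K1)** For $z$ in a small ball $B\subset V$, the equation $a+d_0^*\mathbb G(a\wedge a)=z$ has a unique small solution $a(z)$. It is holomorphic and $U$-equivariant, and
$$d_0^*a(z)=0,\qquad\Pi a(z)=z,\qquad a(z)=z+O(|z|^2).$$
The semi-connection $D''_z=D_0''+a(z)$ is flat exactly on the analytic set $Z=\{z:\Pi(a(z)\wedge a(z))=0\}$.

**(K2)** On a neighbourhood $\mathcal O$ of $D_0''$ in $\mathcal A$, there is a gauge transformation $\gamma(D'')$, holomorphic in $D''$, such that $\gamma(D_0'')=1$ and $d_0^*(\gamma\cdot D''-D_0'')=0$. The map $\zeta(D'')=\Pi(\gamma\cdot D''-D_0'')\in B$ is holomorphic. If $D''$ is flat, then $\gamma\cdot D''=D''_{\zeta(D'')}$.

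**Lemma 5.3.** *For $B$ small and $z,z'\in B$, every homomorphism from $D''_z$ to $D''_{z'}$ lies in $\mathfrak g$. For $g\in G$, we have $g\cdot D''_z=D''_{z'}$ if and only if $gz=z'$.*

*Proof.* Put $a=a(z)$ and $a'=a(z')$. A homomorphism $g$ satisfies $d_0g=ga-a'g$. Write $g=g_0+g_1$ with $g_0\in\mathfrak g$ and $g_1\perp\mathfrak g$. Since $g_0$ is parallel, $d_0^*(g_0a-a'g_0)=0$. Hence
$$\|d_0g_1\|^2=(g_1a-a'g_1,\,d_0g_1)\le C\big(\|a\|_{C^0}+\|a'\|_{C^0}\big)\|d_0g_1\|^2 .$$
For $B$ small, this forces $g_1=0$.

If $g\in G$ and $g\cdot a=a'$, then applying $\Pi$ gives $gz=z'$. Conversely, let $gz=z'$. By polar decomposition we may assume $g=e^\xi$ with $\xi$ Hermitian. Since $|e^{t\xi}z|^2$ is convex in real $t$, the set $\{t\in\mathbb C:e^{t\xi}z\in B\}$ is a vertical strip containing $[0,1]$. The holomorphic maps $a(e^{t\xi}z)$ and $e^{t\xi}\cdot a(z)$ agree for imaginary $t$, so they agree at $t=1$. ∎

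Thus $a(z)$ extends to a $G$-equivariant holomorphic map on $G\cdot B$. Two members of the extended family are isomorphic exactly when their parameters lie in one $G$-orbit.

Next we choose metrics. For Hermitian $\sigma\perp\mathfrak g$, consider the $h$-Hermitian endomorphism
$$e^{\sigma/2}\,\mathcal K^0(D''_z,he^\sigma)\,e^{-\sigma/2}.$$
By (4.4), its derivative in $\sigma$ at $(0,0)$ is $P$, which is invertible on $\mathfrak g^\perp$ by Proposition 3.4. So there is a smooth $U$-equivariant $\sigma(z)$, with $\sigma(0)=0$, for which this endomorphism is an element $m(z)$ of $\mathfrak g$. Put
$$h_z=he^{\sigma(z)},\qquad\mathcal N=\{z\in B:m(z)=0\}.$$
Let $D(z)$ be the generalized Hermitian connection on $(E,h)$ determined by $e^{\sigma(z)/2}\cdot D''_z$. It is Einstein-Hermitian exactly when $z\in\mathcal N$.

### 5.3. The local model

**Proposition 5.4.** *Suppose that $D_0$ is irreducible or that $w=0$. Then there is a neighbourhood $W$ of $p(0)$ such that the following hold.*

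1. *The set $\tilde Z=G\cdot Z\cap p^{-1}(W)$ is closed and analytic in $p^{-1}(W)$, and $Y=p(\tilde Z)$ is analytic in $W$.*
2. *For $z\in\tilde Z$, the semi-connection $D''_z$ admits an Einstein-Hermitian metric if and only if $Gz$ is closed.*
3. *The rule $\chi(p(z))=[D''_z]$, for $z\in\tilde Z$ with closed orbit, defines a homeomorphism from $Y$ onto an open neighbourhood of $[D_0'']$ in $\mathcal M$.*
4. *If $w=0$, there is a continuous strictly plurisubharmonic function $u$ on $Y$ such that $u(p(z))=\Phi(D''_z,h')$ whenever $z\in\tilde Z$ and $h'$ is Einstein-Hermitian for $D''_z$.*

*Proof.* **Step 1.** We show that the points of $\mathcal N$ have closed orbits, and that $p$ identifies $(\mathcal N\cap p^{-1}(W))/U$ homeomorphically with $W$ for small $W$.

If $D_0$ is irreducible, then $G$ acts trivially on $V$. Also $m=0$, because $m(z)$ is scalar and $\int\operatorname{tr}m(z)\,\nu=0$. The claim is then clear.

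Suppose that $w=0$, and put $\varphi(z)=\Phi(D''_z,h_z)$. This function is $U$-invariant. Since $d_0^*z=0$, (4.4) shows that $\mathcal K^0(D''_z,h)=O(|z|^2)$, and hence $\sigma(z)=O(|z|^2)$. Proposition 4.4(1) then gives
$$\varphi(z)=|z|^2+O(|z|^3).$$
Let $0\le\beta\le1$ be a radial cutoff function equal to $1$ near $0$. For small $\varepsilon$, the function
$$\tilde\varphi=|z|^2+\beta(z/\varepsilon)\,(\varphi-|z|^2)$$
is $C^2$-close to $|z|^2$ and satisfies the hypotheses of Lemma 5.1. Shrink $B$ so that $\beta(z/\varepsilon)=1$ on $B$.

Let $\xi\in\mathfrak g$ be Hermitian, and put $z_t=e^{t\xi}z$. By Lemma 5.3 and Proposition 4.4(3),
$$\varphi(z_t)=\Phi\big(D''_z,\ h\,e^{t\xi}e^{\sigma(z_t)}e^{t\xi}\big).$$
The logarithmic derivative of this metric at $t=0$ is $2\xi+O(|z|\,\|\xi\|)$. So Proposition 4.4(1) gives
$$\frac d{dt}\varphi(z_t)\Big|_{t=0}=2(\xi,m(z))+O\big(|z|\,\|\xi\|\,\|m(z)\|\big).$$
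This vanishes if $m(z)=0$. If $m(z)\neq0$ and $z$ is small, it is positive for $\xi=m(z)$. After shrinking $B$, we conclude that $\mathcal N=\mathcal N_{\tilde\varphi}\cap B$. Lemma 5.1 now proves the claim.

In both cases we take $W$ Stein, and so small that $D''_z$ and $e^{\sigma(z)/2}\cdot D''_z$ belong to $\mathcal O$ for all $z\in\mathcal N\cap p^{-1}(W)$.

**Step 2: proof of (1) and (2).** Every orbit over $W$ meets $B$, because its closure meets $\mathcal N$. So $\tilde Z$ is the zero set of the equivariant holomorphic map $\Pi(a\wedge a)$ on $p^{-1}(W)$. Now (1) follows from (G3).

A closed orbit in $\tilde Z$ meets $\mathcal N$, which gives one direction of (2). Conversely, suppose that $D''_z$ admits an Einstein-Hermitian metric. Choose $z_0\in\mathcal N$ with $p(z_0)=p(z)$, and choose $g_j\in G$ with $g_jz\to z_0$. Then $\lambda(D''_z)=\lambda(D''_{z_0})$ by continuity. For each irreducible summand $F$ of $D''_z$, upper semicontinuity of elliptic kernels gives
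$$\dim\operatorname{Hom}(F,D''_{z_0})\ge\dim\operatorname{Hom}(F,D''_z),$$
where $\operatorname{Hom}$ denotes $D''$-closed homomorphisms. By Proposition 3.4, these dimensions are the multiplicities of $F$. The total ranks agree, so $D''_z\cong D''_{z_0}$. Hence $z\in Gz_0$, and $Gz$ is closed.

**Step 3: proof of (3).** By Step 1, $Y$ is homeomorphic to $(\mathcal N\cap\tilde Z)/U$. In this description $\chi$ sends $z$ to the class of $D(z)$, so it is continuous. It is injective by Lemma 5.3.

By (K2) and (2), a flat $D''\in\mathcal O$ admitting an Einstein-Hermitian metric satisfies
$$[D'']=\chi\big(p\,\zeta(D'')\big)\qquad\text{whenever }p\,\zeta(D'')\in W. \tag{5.1}$$
For $z\in\mathcal N\cap\tilde Z$, Lemma 5.3 shows that $p\,\zeta$ takes the value $p(z)$ at $D(z)''$. Hence, for open $Y'\subset Y$, the set $\chi(Y')$ is the image in $\mathcal M$ of the open set of solutions with $D''\in\mathcal O$ and $p\,\zeta(D'')\in Y'$. The quotient map to $\mathcal M$ is open, so $\chi$ is open.

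**Step 4: proof of (4).** Let $u$ be the function associated with $\tilde\varphi$ by Lemma 5.1. For $z\in\mathcal N$ we have $u(p(z))=\Phi(D''_z,h_z)$. The stated formula follows from (2) and Proposition 4.4(3),(4).

For small $\eta>0$, Lemma 5.1 also applies to $\tilde\varphi-\eta\,\beta(z/\varepsilon)|p(z)|^2$. Over $W$, the fibrewise minimum of this function is $u(y)-\eta|y|^2$, since the minimizers of $\tilde\varphi$ lie in $B$. So $u-\eta|y|^2$ is plurisubharmonic, and $u$ is strictly plurisubharmonic. ∎

## 6. The moduli spaces

The space $\mathcal M$ is second countable, being an open quotient of a second countable space. It is also Hausdorff. Indeed, suppose that $D_j$ and $g_j\cdot D_j$ converge in $C^\infty$, with $g_j$ unitary. The $g_j$ are uniformly bounded. The gauge transformation law for the underlying ordinary connections then bounds all their derivatives. So a subsequence converges, and the two limits are gauge equivalent.

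We next compare two charts $\chi_1,\chi_2$ of Proposition 5.4, and put $\tau=\chi_2^{-1}\chi_1$. Represent a common point by $z_1\in\mathcal N_1\cap\tilde Z_1$ and $z_2\in\mathcal N_2\cap\tilde Z_2$. Choose a gauge transformation $g_0$ with $g_0\cdot D''_{1,z_1}=D''_{2,z_2}$. For $z$ near $z_1$ in the ambient vector space, put
$$g(z)=\gamma_2(g_0\cdot D''_{1,z})\,g_0,\qquad\kappa(z)=\zeta_2(g_0\cdot D''_{1,z}).$$
Both maps are holomorphic, and
$$g(z)\cdot D''_{1,z}=D''_{2,\kappa(z)}\qquad\text{for }z\in\tilde Z_1. \tag{6.1}$$
By (5.1), $\tau(p_1(z))=p_2(\kappa(z))$ for $z\in\tilde Z_1$ near $z_1$ with closed orbit. Lemma 5.2, applied to each coordinate of $p_2\circ\kappa$, shows that **$\tau$ is holomorphic**.

A Hermitian metric on a reduced complex space means a $(1,1)$-form on the regular part which is locally, near every point of the space, the restriction of a smooth positive form on an ambient manifold.

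**Theorem 6.1.** *For every compact connected generalized Kähler manifold and every lift, $\mathcal M^*$ is a Hausdorff reduced complex space. The $L^2$ form $\Omega$ is a Hermitian metric on it, and $\partial\bar\partial\Omega=0$.*

*Proof.* By Lemma 5.3, a chart centred at an irreducible point contains only irreducible points. These charts cover $\mathcal M^*$ and have holomorphic transition maps.

In such a chart, $Y$ is an open subset of $Z\subset B$, and $h_z$ is Einstein-Hermitian for every $z\in B$. So the family $(D''_z,h_z)$ defines on the whole ball the smooth form with coefficients $\Omega_{\alpha\bar\beta}=(b_\alpha,b_\beta)$. It is pluriclosed by Proposition 4.3. At $z=0$, the harmonic part of $b_\alpha$ is $\partial_\alpha z$, so $\Omega$ is positive near $0$.

By (6.1), the families of two charts are holomorphically gauge equivalent over the regular part of their overlap. Their metrics correspond up to a positive function of the parameter, by Proposition 3.4 and irreducibility. The invariance properties of $\Omega$ show that the two forms agree. ∎

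**Theorem 6.2.** *Let $\nu$ be invariant, and use the lift $(\nu,0)$. Then $\mathcal M$ is a Hausdorff reduced complex space containing $\mathcal M^*$ as an open subspace, and $\Omega$ extends to a Kähler structure on $\mathcal M$.*

*Proof.* The charts of Proposition 5.4 now cover all of $\mathcal M$ and define its complex structure. Each carries a continuous strictly plurisubharmonic function $u$. In a chart centred at an irreducible point, $u=\Phi(D''_z,h_z)$, so $i\partial\bar\partial u=\Omega$.

It remains to compare the functions $u_1,u_2$ of two charts. Let $\Phi_1,\Phi_2$ be the potentials based at their centres. For $z$ near $z_1$ in the ambient space, and any metric $h'$, put
$$F(z)=\Phi_1(D''_{1,z},h')-\Phi_2\big(g(z)\cdot D''_{1,z},\ g(z)_*h'\big).$$
By Proposition 4.4(1) and the gauge equivariance of $\mathcal K^0$, this is independent of $h'$. By Proposition 4.4(2) and the gauge invariance of $\Omega$, it is pluriharmonic. So it is locally the real part of a holomorphic function.

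If $z\in\tilde Z_1$ has closed orbit, choose $h'$ to be Einstein-Hermitian for $D''_{1,z}$. Then (6.1) and Proposition 5.4(4) give
$$F(z)=(u_1-u_2\circ\tau)(p_1(z)).$$
By Lemma 5.2, $u_1-u_2\circ\tau$ is locally the real part of a holomorphic function. ∎

When $w=0$, formula (4.3) gives $(D'')^*b_\alpha=0$ along an Einstein-Hermitian family. So $\Omega$ is the $L^2$ product of harmonic representatives. For symplectic type it is therefore a constant multiple of Goto's Kähler quotient metric on the smooth part.

## 7. The Hopf surface

Let $M=(\mathbb C^2\setminus0)/\langle z\mapsto2z\rangle$, with the Euclidean metric divided by $|z|^2$. Let $I_+$ and $I_-$ have holomorphic coordinates $(z_1,z_2)$ and $(z_1,\bar z_2)$ respectively. These data form a twisted generalized Kähler structure [AG], and
$$\rho(L)=T^{0,1}_++T^{0,1}_-=\operatorname{span}(\partial_{\bar z_1},\partial_{z_2},\partial_{\bar z_2}).$$

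**Proposition 7.1.** *Let $E$ be the trivial line bundle over this manifold. For every lift, $\mathcal M$ is a complex manifold on which $\lambda$ is nonconstant. Each nonempty level set of $\lambda$ is a smooth manifold of odd real dimension. In particular, $Q$ is not unimodular.*

*Proof.* On a line bundle, $\mathcal K(D'',he^\sigma)=\mathcal K(D'',h)+P\sigma$. The image of $P$ consists of the functions of mean zero, so every semi-connection admits an Einstein-Hermitian metric. Since $a\wedge a=0$, each chart is an open subset of $H^1(L)$. By (4.4), $\lambda$ is real affine on $\mathcal A$. Its linear part is the same in every chart and vanishes on exact forms.

Let $d_L$ be the trivial semi-connection, for which $\lambda=0$. Consider the flat semi-connection
$$D''=d_L+(d\log|z|)|_L .$$
The function $s=z_1/|z|$ is defined on $M$ and satisfies $D''s=0$. It is nonzero but has zeros, so it is not parallel for any metric. Proposition 3.4(1) gives $\lambda(D'')>0$.

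Thus the linear part of $\lambda$ on $H^1(L)$ is nonzero, and the level sets are smooth real hypersurfaces. If $Q$ were unimodular, $\lambda$ would be constant for a lift $(\nu,0)$. ∎

So the moduli space with a fixed Einstein constant, as defined in [Go1], need not admit any complex structure over a general generalized Kähler manifold. This is why $\lambda$ is allowed to vary in Theorem 6.1.

## References

[AB] M. F. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. R. Soc. A 308 (1983).

[AG] V. Apostolov, M. Gualtieri, *Generalized Kähler manifolds, commuting complex structures, and split tangent bundles*, Comm. Math. Phys. 271 (2007).

[AL] H. Azad, J.-J. Loeb, *Plurisubharmonic functions and the Kempf–Ness theorem*, Bull. London Math. Soc. 25 (1993).

[BS] N. Buchdahl, G. Schumacher, *Polystability and the Hitchin–Kobayashi correspondence*, arXiv:2002.03548; *An analytic application of geometric invariant theory*, I and II, arXiv:2008.04625 and arXiv:2108.03255.

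[DN] R. Dervan, P. Naumann, *Moduli of polarised manifolds via canonical Kähler metrics*, arXiv:1810.02576.

[Do] S. K. Donaldson, *Anti self-dual Yang–Mills connections over complex algebraic surfaces and stable vector bundles*, Proc. London Math. Soc. 50 (1985).

[FN] J. E. Fornæss, R. Narasimhan, *The Levi problem on complex spaces with singularities*, Math. Ann. 248 (1980).

[Ga] P. Gauduchon, *Le théorème de l'excentricité nulle*, C. R. Acad. Sci. Paris 285 (1977).

[Go1] R. Goto, *Moduli spaces of Einstein-Hermitian generalized connections over generalized Kähler manifolds of symplectic type*, arXiv:1707.03143.

[Go2] R. Goto, *Kobayashi–Hitchin correspondence of generalized holomorphic vector bundles over generalized Kähler manifolds of symplectic type*, arXiv:1903.07425.

[Gu] M. Gualtieri, *Generalized Kähler geometry*, Comm. Math. Phys. 331 (2014).

[HHL] P. Heinzner, A. Huckleberry, F. Loose, *Kählerian extensions of the symplectic reduction*, J. reine angew. Math. 455 (1994).

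[Hi] N. Hitchin, *Generalized holomorphic bundles and the B-field action*, J. Geom. Phys. 61 (2011).

[HMS] S. Hu, R. Moraru, R. Seyyedali, *A Kobayashi–Hitchin correspondence for $I_\pm$-holomorphic bundles*, arXiv:1411.3416.

[HS] P. Heinzner, B. Stratmann, *Invariant Kähler potentials and symplectic reduction*, arXiv:2002.00191.

[Ko] S. Kobayashi, *Differential Geometry of Complex Vector Bundles*, Princeton University Press, 1987.

[Lo] J.-J. Loeb, *Action d'une forme réelle d'un groupe de Lie complexe sur les fonctions plurisousharmoniques*, Ann. Inst. Fourier 35 (1985).

[LT] M. Lübke, A. Teleman, *The Kobayashi–Hitchin Correspondence*, World Scientific, 1995.

[Lu] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973).

[Sc] G. W. Schwarz, *The topology of algebraic quotients*, Progr. Math. 80, Birkhäuser, 1989.

[Sn] D. M. Snow, *Reductive group actions on Stein spaces*, Math. Ann. 259 (1982).

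[Va] J. Varouchas, *Kähler spaces and proper open morphisms*, Math. Ann. 283 (1989).

[We] A. Weinstein, *The modular automorphism group of a Poisson manifold*, J. Geom. Phys. 23 (1997).
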